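\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\newcommand{\C}{\mathbb C}
\newcommand{\spn}[1]{\langle #1\rangle}

\title{A short proof of the piercing bound\\ for spanned lines and hyperplanes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lund showed that $t$ red points can pierce the lines spanned by at most
$(8-4\sqrt2)t-3$ noncollinear blue points in the complex plane, and that
the $k$-dimensional extremal function of Campbell, Kroeker, and Lund
satisfies $b_k(t)\le1.40k^2t$. We give a short, self-contained proof of
the exact form of his theorem, which also lowers the constant $1.40$ to
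$1.09$. One inequality, counting the red-free lines through a blue point,
replaces both the planar argument and the degree bound of Kroeker and
Lund. The induction on rank is carried out for a class of point sets that
is closed under taking subsets.
\end{abstract}

\section{Introduction}

Suppose that $n$ blue points in the plane are not all on a line, and that
$t$ further points, colored red, meet every line through two of them. How
large can $n$ be? The question goes back to Motzkin~\cite{Motzkin},
Gr\"unbaum~\cite{Grunbaum}, and Erd\H{o}s and Purdy~\cite{EP}. In the real
plane, $n=O(t)$ follows from the weak Dirac theorem of Beck~\cite{Beck} and
Szemer\'edi and Trotter~\cite{ST}, and Pinchasi~\cite{Pinchasi} obtained
$n\le3t+1$. In the complex plane, work of Langer~\cite{Langer} and
Han~\cite{Han} gives $n\le3t-3$. Lund~\cite{Lund} recently reduced this to
$(8-4\sqrt2)t-3$, as the first case of a bound for a problem in all
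dimensions posed by Campbell, Kroeker, and Lund~\cite{CKL}.

That problem is usually phrased for simple representable matroids; we
state it directly in terms of a representation. A \emph{point} is a
one-dimensional subspace of a finite-dimensional complex vector space, and
a \emph{line} is a two-dimensional subspace. All sets of points are finite.
We write $\spn X$ for the span of a set $X$ of points, and call
$\rk(X)=\dim\spn X$ its \emph{rank}. For a subspace $W$, let $X\cap W$ be
the set of points of $X$ lying in $W$. The \emph{contraction} $X/W$ is the
set of images, in the quotient by $W$, of the other points of $X$.
Coincident images are counted once.

Disjoint sets $R$ and $B$ of red and blue points that together span $\C^r$
form an \emph{admissible} configuration of rank $r$ if
\begin{enumerate}[label=(C\arabic*),leftmargin=*,itemsep=2pt,topsep=5pt]
  \item $\rk(B)\ge2$;
  \item there is a red point in each hyperplane spanned by points of
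  $R\cup B$;
  \item each line through two blue points has a complement in $\C^r$ that
  is spanned by blue points and contains no red point.
\end{enumerate}
Let $b_k(t)$ be the largest value of $|B|$ among admissible configurations
of rank $k+1$ with $|R|=t$, or zero if there are none. The planar problem is
the case $k=2$. The main theorem of~\cite{Lund} states that, for $k\ge2$
and $t\ge3$,
\begin{equation}\label{eq:lund}
  b_k(t)\le\frac{k+1}{3}\bigl((7-2\sqrt2)k-6\bigr)t-\frac{(k+1)(3k-4)}2
  \le\frac{7-2\sqrt2}{3}k^2t.
\end{equation}
The same paper derives $b_k(t)\ge k^2t/6$ from Dowling geometries, so the
order of magnitude cannot be improved. We prove the following.

\begin{theorem}\label{thm:main}
If $k\ge2$ and $t\ge3$, then
\[
  b_k(t)\le
  \left((2-\sqrt2)(k-1)(k+2)+\frac{(k+1)(k-2)}2\right)t
  -\frac{(k+1)(3k-4)}2
  \le1.09k^2t.
\]
In particular, \eqref{eq:lund} holds.
\end{theorem}

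The first bound agrees with \eqref{eq:lund} for $k=2$ and is strictly
smaller for every $k\ge3$. Beyond linear algebra and compactness, the proof
uses only Brouwer's fixed point theorem.

\subsection*{Proof sketch.}
We keep the outline of~\cite{CKL,Lund}: contract a blue point of high
degree, truncate until the inductive hypothesis applies, and count the
points lost. Both halves of the argument are shortened.

The analytic half of~\cite{Lund} consists of a planar theorem, proved by
eigenvalue estimates and an optimization, and the degree bound of Kroeker
and Lund~\cite{KL}. Each needs a separate treatment of subspaces containing
many points. We replace the two by Theorem~\ref{thm:degree}, which applies
Cauchy--Schwarz once on each line, with a suitable weight on a red point.
The normalization behind it may be singular, and so needs no hypothesis on
subspaces.

The combinatorial half of~\cite{Lund} bounds blue flats and whole
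configurations simultaneously. It restores (C3) by a sequence of line
truncations, and controls the resulting parallel classes by a rank identity
and a superadditive function. We use (C3) just once, to show that the
hyperplanes of every blue subset of rank at least two can be pierced by $t$
points. This property is hereditary, so one inductive statement suffices.
When it fails after a contraction, we collapse a \emph{maximal} offending
subset to a point. Maximality ensures that no new offending subsets appear,
and the losses simply add.

\section{The degree bound and the planar case}\label{sec:degree}

Throughout, $w=2-\sqrt2$, so that
\begin{equation}\label{eq:w}
  w^2=2(2w-1),\qquad \tfrac12<w<0.586.
\end{equation}
We write $A^*$ for the adjoint of $A$ and $\preceq$ for the positive
semidefinite order.

The method of normalizing vectors and then comparing second moments was
used by Dvir, Saraf, and Wigderson~\cite{DSW}, by de Borbon and Panov (see
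the account in~\cite[Section~1.3]{KL}), and in~\cite{KL,Lund}. The idea of
including the red points in the moments is Lund's. The first lemma is a
variant of the isotropy theorems of Barthe~\cite{Barthe} and
Forster~\cite{Forster}; the kernel of $A$ takes the place of the subspace
contracted in~\cite[Section~2.3]{KL}. Its proof imitates the classical
fixed point proof of the Perron--Frobenius theorem.

\begin{lemma}\label{lem:frame}
Let $v_1,\dots,v_m\in\C^r$ be nonzero vectors with positive weights
$a_1,\dots,a_m$ of sum $a$. There is a nonzero $r\times r$ matrix $A$ such
that, on setting $u_i=Av_i/\|Av_i\|$ when $Av_i\ne0$ and $u_i=0$ otherwise,
\[
  \sum_{i=1}^m a_i|u_i^*u_j|^2\le\frac ar\qquad\text{for every }j.
\]
\end{lemma}

\begin{proof}
Scale the weights so that $a=1$. For a positive definite Hermitian matrix
$P$, put
\[
  \Phi(P)=\sum_i a_i\frac{Pv_iv_i^*P}{v_i^*Pv_i}.
\]
Then $\tr(P^{-1}\Phi(P))=1$, and Cauchy--Schwarz gives
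$0\preceq\Phi(P)\preceq P$. Hence, for $\varepsilon>0$,
\[
  P\longmapsto
  \frac{P-\Phi(P)+\varepsilon I}{\tr(P-\Phi(P)+\varepsilon I)}
\]
maps the nonempty compact convex set
$\{P:\tr P=1,\ P\succeq\frac{\varepsilon}{1+r\varepsilon}I\}$ continuously
to itself. By Brouwer's theorem it has a fixed point $P_\varepsilon$, say
$P_\varepsilon-\Phi(P_\varepsilon)+\varepsilon I=\mu P_\varepsilon$.
Multiplying by $P_\varepsilon^{-1}$ and taking traces shows that
$\mu r\ge r-1$. Therefore
$\Phi(P_\varepsilon)\preceq P_\varepsilon/r+\varepsilon I$, and so
\[
  \sum_i a_i\frac{|v_i^*P_\varepsilon v_j|^2}{v_i^*P_\varepsilon v_i}
  \le\frac{v_j^*P_\varepsilon v_j}{r}+\varepsilon\|v_j\|^2.
\]
Along some sequence $\varepsilon\to0$, the matrices $P_\varepsilon$ converge
to a positive semidefinite matrix $A^*A$ of trace one. Discard the terms
with $Av_i=0$ and pass to the limit to obtain
$\sum_i a_i|u_i^*Av_j|^2\le\|Av_j\|^2/r$. This is the claim when $Av_j\ne0$,
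and otherwise the claim is trivial.
\end{proof}

\begin{theorem}\label{thm:degree}
Let $B$ and $R$ be disjoint sets of points in $\C^r$, where $B$ spans
$\C^r$, $|B|=n$, and $|R|\le t$. For $x\in B$, let $d(x)$ be the number of
lines through $x$ that contain another point of $B$ and no point of $R$.
Then some $e\in B$ satisfies
\[
  d(e)\ge n+1-\frac{2n+4wt}{r}.
\]
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:frame} to vectors representing $B\cup R$, with weights
$a_y=2$ for $y\in B$ and $a_y=4w$ for $y\in R$. The set
$B'=\{x\in B:u_x\ne0\}$ is nonempty, because $B$ spans and $A\ne0$.
Removing the term $y=x$ from the conclusion of the lemma gives
\begin{equation}\label{eq:global}
  \sum_{y\ne x}a_y|u_x^*u_y|^2\le\frac{2n+4wt}{r}-2\qquad(x\in B').
\end{equation}
Here and below, $y$ ranges over $B\cup R$.

Let $L$ be a line containing $b\ge2$ points of $B$. Put $\delta_L=b-1$ if
$L$ contains a point of $R$, and $\delta_L=b-2$ if not. The lines through
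$x\in B$ partition $B\setminus\{x\}$, so
$\sum_{L\ni x}\delta_L=n-1-d(x)$. We claim that
\begin{equation}\label{eq:local}
  \sigma_L:=\sum_{x\in B'\cap L}\ \sum_{y\in L,\ y\ne x}a_y|u_x^*u_y|^2
  \ge|B'\cap L|\,\delta_L.
\end{equation}

Suppose first that $A$ is injective on $L$, so that $|B'\cap L|=b$. If $L$
contains a point $\rho\in R$, consider the Hermitian matrix
$S=\sum_{x\in B\cap L}u_xu_x^*+wu_\rho u_\rho^*$. It has rank at most two,
so Cauchy--Schwarz for its eigenvalues gives
\[
  (b+w)^2=(\tr S)^2\le2\tr(S^2)\le2b+2w^2+\sigma_L.
\]
Thus $\sigma_L\ge b(b-1)+b(2w-1)-w^2\ge b(b-1)$, by \eqref{eq:w} and
$b\ge2$. If $L$ contains no point of $R$, the same calculation without the
term for $\rho$ gives $\sigma_L\ge b(b-2)$.

Suppose next that $A$ is not injective on $L$, and let $x\in B'\cap L$.
Then $AL$ has dimension one, so $|u_x^*u_y|=1$ for all but at most one
$y\in L$. Since $L$ contains at least $\delta_L+2$ points of $B\cup R$ and
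all weights exceed one, the inner sum in \eqref{eq:local} is at least
$\delta_L$. This proves the claim.

Two distinct points lie on only one line. Summing \eqref{eq:local} over $L$
and applying \eqref{eq:global} therefore gives
\[
  \sum_{x\in B'}\bigl(n-1-d(x)\bigr)\le\sum_L\sigma_L
  \le|B'|\left(\frac{2n+4wt}{r}-2\right),
\]
and some $e\in B'$ satisfies the required inequality.
\end{proof}

For $t=0$, this is the degree bound in~\cite[Theorem~1.3]{KL}. In the
planar problem, $r=3$ and $d(e)=0$, so it reads
$n\le4wt-3=(8-4\sqrt2)t-3$, which is Lund's planar bound.

\section{Higher-dimensional reductions}\label{sec:reductions}

Fix $t\ge3$. A set $R$ \emph{pierces} a set $X$ of rank at least two if $R$
consists of at most $t$ points of $\spn X$, and every hyperplane of $\spn X$
spanned by points of $X$ contains a point of $R$. We allow $R$ to meet $X$;
indeed, if $\rk(X)=2$, then the definition forces $X\subseteq R$. Note that
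a set piercing $X$ also pierces every subset of $X$ with the same span.

Call a set \emph{rich} if it has rank at least two and no set pierces it,
and \emph{thin} if it has no rich subset. Subsets of thin sets are thin.
The next two lemmas recast the use of red-free complements
in~\cite[Section~3]{Lund} in this language.

\begin{lemma}\label{lem:contract}
Let $R$ pierce $X$, and let $W$ be a subspace that is spanned by points of
$X$ and contains no point of $R$. Then
\begin{enumerate}[label=\textup{(\alph*)},itemsep=2pt,topsep=5pt]
  \item $R/W$ pierces $X/W$;
  \item no set $F\subseteq X$ with $\spn F+W=\spn X$ is rich.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $W$ misses $R$, it has codimension at least two in $\spn X$. A
hyperplane of $\spn X/W$ spanned by points of $X/W$ lifts to a hyperplane
spanned by points of $X$. The lift contains a point of $R$, and this point
is not in $W$. This proves (a).

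For (b), extend a basis of $\spn F$ to a basis of $\spn X$ using points of
$X\cap W$, and replace $W$ by the span of the added points. The quotient map
then identifies $\spn F$ with $\spn X/W$, and $F$ with a spanning subset of
$X/W$. By (a), this subset is pierced by $R/W$.
\end{proof}

\begin{lemma}\label{lem:thin}
If $(R,B)$ is admissible and $|R|=t$, then $R$ pierces $B$, and $B$ is thin.
\end{lemma}

\begin{proof}
By (C1) and (C3), $B$ spans the ambient space, so $R$ pierces $B$ by (C2).
Given $F\subseteq B$ of rank at least two, let $W$ be the complement that
(C3) provides for a line through two points of $F$. Then
$\spn F+W=\spn B$, and Lemma~\ref{lem:contract}(b) shows that $F$ is not
rich.
\end{proof}

We do not claim that contraction preserves thinness; instead, the next
lemma recovers it at a controlled cost. The operation used is a principal
truncation, as in~\cite{CKL,Lund}, and Step~1 of the proof
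extends~\cite[Lemma~2.4(2)]{CKL} from lines to rich sets of any rank.

\begin{lemma}\label{lem:collapse}
Let $R$ pierce $Y$, and let $\lambda$ be a real number such that
$|F|\le\lambda(\rk(F)-1)$ for every rich $F\subseteq Y$. Then there are a
thin set $Z$ with $2\le\rk(Z)\le\rk(Y)$ and a set $R'$ piercing $Z$ such
that
\[
  |Y\setminus R|\le|Z\setminus R'|+\lambda\bigl(\rk(Y)-\rk(Z)\bigr).
\]
\end{lemma}

\begin{proof}
We induct on $\rk(Y)$. If $Y$ is thin, take $Z=Y$ and $R'=R$. Otherwise,
let $F$ be an inclusion-maximal rich subset of $Y$, and put $U=\spn F$.
Note that $F\ne Y$. For each $S$ with $F\subsetneq S\subseteq Y$, fix a set
$R_S$ piercing $S$, with $R_Y=R$. No such $S$ lies in $U$, since $R_S$
would then pierce $F$. Thus $F=Y\cap U$.

Let $E$ be the union of $Y$ and all the sets $R_S$. Choose a hyperplane $H$
of $U$ that contains none of the finitely many nonzero subspaces of the form
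$\spn T\cap U$ with $T\subseteq E$. In particular, $H$ contains no point of
$E$, and $F/H$ is a single point. We will apply induction to $Y/H$.

\smallskip\noindent
\emph{Step 1: $R_S/H$ pierces $S/H$ whenever $F\subsetneq S\subseteq Y$.}
The rank of $S/H$ is $\rk(S)-\rk(F)+1\ge2$. Let $K/H$ be a hyperplane of
$\spn S/H$ spanned by points of $S/H$, so that $K=W+H$ with
$W=\spn{S\cap K}$. If $U\subseteq K$, then $H\subseteq\spn F\subseteq W$.
In this case $K=W$ is spanned by points of $S$, and so contains a point of
$R_S$. Otherwise $U+W=U+K=\spn S$. Since $F$ is rich,
Lemma~\ref{lem:contract}(b) shows that $W$, and hence $K$, contains a point
of $R_S$.

\smallskip\noindent
\emph{Step 2: each rich subset of $Y/H$ is linearly isomorphic to a subset
of $Y$.}
Let $T/H$ be rich, where $T\subseteq Y$. Its rank is at least two, so
$T\not\subseteq F$. If $\spn T\cap U\ne0$, then the choice of $H$ gives
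$U\subseteq\spn T+H$. Then $T/H$ has the same span as $(T\cup F)/H$, and so
is pierced by Step~1, a contradiction. Hence $\spn T\cap U=0$, and the
quotient map is injective on $\spn T$.

\smallskip\noindent
\emph{Step 3: the points of $Y\setminus(F\cup R)$ have distinct images,
none of them in $R/H$.}
Suppose that $y\in Y\setminus F$ has the same image as another point
$z\in E$. Then the line $\spn{y,z}$ meets $H$ nontrivially. Its
intersection with $U$ has dimension at most one, because $y$ is not in $U$.
That intersection is therefore nonzero and contained in $H$, contrary to the
choice of $H$.

\smallskip
By Steps~1 and~2, the sets $Y/H$ and $R/H$ satisfy the hypotheses of the
lemma with the same $\lambda$, and the rank has dropped by
$\dim H=\rk(F)-1\ge1$. By Step~3,
\[
  |Y\setminus R|-\bigl|(Y/H)\setminus(R/H)\bigr|
  \le|F|\le\lambda\bigl(\rk(Y)-\rk(Y/H)\bigr).
\]
Adding the inductive bound for $Y/H$ finishes the proof.
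\end{proof}

\section{Proof of the higher-dimensional bound}\label{sec:proof}

For $r\ge2$, put
\[
  \lambda_r=(r+1)wt+\frac{(r-1)(t-3)}2-1.
\]
These numbers are positive and increase with $r$. For $r\ge3$, put
\begin{equation}\label{eq:beta}
  \beta_r=(r-2)\lambda_r-t+1
  =(r+1)(r-2)wt+\frac{r(r-3)}2(t-3)-r.
\end{equation}

\begin{theorem}\label{thm:thin}
If $X$ is a thin set of rank $r\ge3$ and $R$ pierces $X$, then
$|X\setminus R|\le\beta_r$.
\end{theorem}

\begin{proof}
We induct on $r$. Write $B=X\setminus R$, $n=|B|$, and
$\lambda=\lambda_{r-1}$. Every thin set $Z$ of rank $s$, with $2\le s<r$,
has a piercing set, and for any such set $R'$ we have
\begin{align}
  |Z\setminus R'|&\le\lambda(s-2),\label{eq:blue}\\
  |Z|&\le\lambda(s-2)+1\qquad\text{if }s\ge3.\label{eq:all}
\end{align}
For $s=2$, this holds because $Z\subseteq R'$. For $s\ge3$, both bounds
follow from the inductive hypothesis
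$|Z\setminus R'|\le\beta_s\le\lambda(s-2)-t+1$. In particular, nothing is
assumed when $r=3$.

If $\rk(B)<r$, then $n\le\lambda(r-3)+t$: this is trivial when
$\rk(B)\le1$, and otherwise follows from \eqref{eq:blue} with $Z=B$. That
suffices, since
\[
  \beta_r-\lambda(r-3)\ge\lambda_3-t+1=4wt-3\ge t.
\]

Now let $\rk(B)=r$, so that $R$ pierces $B$. Take $e\in B$ from
Theorem~\ref{thm:degree}, and put $Y=B/e$. By Lemma~\ref{lem:contract}(a),
$R/e$ pierces $Y$, and by definition $|Y\setminus(R/e)|=d(e)$.

Let $F\subseteq Y$ be rich, of rank $q$. It cannot span $\spn Y$, so
$2\le q\le r-2$. Choose a point of $B$ above each point of $F$, and add $e$.
This gives a thin set of $|F|+1$ points and rank $q+1$, so \eqref{eq:all}
yields $|F|\le\lambda(q-1)$. Thus Lemma~\ref{lem:collapse} applies to $Y$.
If the thin set it produces has rank $s$, then \eqref{eq:blue} gives
\[
  n+1-\frac{2n+4wt}{r}\le d(e)
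  \le\lambda(s-2)+\lambda(r-1-s)=\lambda(r-3).
\]
Multiplying by $r$ and using $r^2(r-3)+4=(r+1)(r-2)^2$, we conclude that
\[
  (r-2)n\le r(r-3)\lambda_{r-1}+4wt-r=(r-2)\beta_r.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemma~\ref{lem:thin} and Theorem~\ref{thm:thin} give
$b_k(t)\le\beta_{k+1}$, which by \eqref{eq:beta} is the first inequality.
The constant term of $\beta_{k+1}$ is negative, and by \eqref{eq:w} its
coefficient of $t$ is at most $1.086k^2+0.086k-2.172$. The second
inequality follows because $0.086k\le0.004k^2+0.5$.

Finally, since $7-2\sqrt2=3+2w$, the middle expression in \eqref{eq:lund}
equals
\[
  \beta_{k+1}+(k-2)\left(\frac{k+1}2-\frac{w(k+3)}3\right)t.
\]
As $w<3/5$, the added term is zero for $k=2$ and positive for $k\ge3$. This
proves the first inequality in \eqref{eq:lund}. The second holds because
$(k+1)(ck-6)\le ck^2$ for $c=7-2\sqrt2<6$.
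\end{proof}

\end{document}
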